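\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\setcounter{tocdepth}{1}

\title{A Short Proof of the Control Theorem for\\ Abelian-by-procyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $k$ be a field of characteristic $p$, and let $G=\Zp^d\rtimes\Zp$ be $p$-valuable. A theorem of Jones says that the centre of $G$ controls every faithful prime ideal of the Iwasawa algebra $kG$. We give a short proof which needs only commutative valuation rings. The main observation is that a two-sided ideal of $kG$ is also an ideal in the Iwasawa algebra of the direct product $\Zp^d\times\Zp$. The Stone--Weierstrass theorem then reduces the problem to the subgroup $\Zp^d$.
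\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$ and an arbitrary field $k$ of characteristic $p$. For a profinite group $G$ we write
\[
kG:=\varprojlim_{N\trianglelefteq_o G}k[G/N]
\]
for the completed group algebra, topologised as an inverse limit of discrete rings. This paper gives a new proof of a theorem on the prime ideals of $kG$.

\subsection{Background}

\begin{definition}
An ideal $I$ of $kG$ is \emph{faithful} if $1$ is the only element $g\in G$ with $g-1\in I$. A closed subgroup $U$ of $G$ \emph{controls} $I$ if $I=(I\cap kU)kG$.
\end{definition}

\noindent Ardakov and Brown \cite{survey} asked whether the ideals of an Iwasawa algebra can have any source other than normal subgroups and central elements. When $G$ is $p$-valuable of finite rank, in the sense of Lazard \cite{Lazard}, one expects that the centre $Z(G)$ controls every faithful prime. Venjakob \cite{Venjakob} determined the primes for the non-abelian groups $\Zp\rtimes\Zp$ over $\Fp$, and Ardakov \cite[Theorem 8.4]{nilpotent} confirmed the expectation for nilpotent groups. Jones then treated the \emph{abelian-by-procyclic} groups, those of the form $\Zp^d\rtimes\Zp$.

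\begin{theorem}[Jones {\cite[Theorem 1.4]{Jones}}]\label{main}
If $G\cong\Zp^d\rtimes\Zp$ is $p$-valuable and $P$ is a faithful prime ideal of $kG$, then $Z(G)$ controls $P$.
\end{theorem}

\noindent As explained in \cite[Section 1]{Jones}, this yields a decomposition of $\operatorname{Spec}(kG)$ into commutative strata.

Jones's proof constructs a non-commutative valuation on the ring of quotients of $kG/P$, and estimates Mahler expansions there. It requires a special filtration of $kG$, a theory of growth preserving polynomials, and a separate treatment of central simple algebras. It is completed using Ardakov's theory of non-splitting primes and his theorem on nilpotent groups.

\subsection{Aims}

We will prove Theorem \ref{main} without any of these tools. From now on $G=H\rtimes\Gamma$ is $p$-valuable, with $H\cong\Zp^d$ and $\Gamma=\{X^\alpha:\alpha\in\Zp\}\cong\Zp$. Let $\varphi$ denote conjugation by $X$, on $H$ and on $kH$, and put
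\[
Z:=\{h\in H:\varphi(h)=h\}\subseteq Z(G).
\]
The proof has two independent halves.

\begin{theorem}\label{restriction}
If $P$ is a faithful prime ideal of $kG$, then $P\cap kH$ is a prime ideal of $kH$, and it is controlled by $Z$.
\end{theorem}

\begin{theorem}\label{extension}
Suppose that $G$ is non-abelian. If $P$ is a two-sided ideal of $kG$ such that $P\cap kH$ is a faithful prime ideal of $kH$, then $H$ controls $P$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $G$ is non-abelian. The ideal $P\cap kH$ is faithful because $P$ is, and it is prime by Theorem \ref{restriction}. Theorems \ref{extension} and \ref{restriction} therefore give
\[
P=(P\cap kH)kG=(P\cap kZ)kG\subseteq (P\cap kZ(G))kG\subseteq P.\qedhere
\]
\end{proof}

\subsection{Outline}

Section 2 sets up the pairing between $kG$ and continuous functions on $G$. Beyond textbook material we quote only two facts, both stated there: ideals of $kG$ are closed, and Noetherian local domains are dominated by discrete valuation rings.

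Section 3 proves Theorem \ref{restriction}. It rests on Proposition \ref{invariant}, a statement about invariant primes of $kH$ which is not new. It can be deduced from \cite[Theorem B]{nilpotent}, and it is a relative of Roseblade's \cite[Theorem D]{Roseblade} and of Chai's rigidity theorem \cite{Chai}. We prove it directly. The idea of comparing $p$-power iterates of an automorphism with powers of Frobenius comes from \cite{Chai} and \cite{nilpotent}, and additive polynomials are used for a similar purpose in \cite{Jones}. We run the argument along an explicit chain of subgroups, so the theory of controller subgroups is not needed.

Section 4 proves Theorem \ref{extension}, and this is the main simplification. Viewing $P$ as an ideal of a commutative ring produces one nowhere vanishing function on $G$ which annihilates $P$. Its translates then span so many functions that $P$ is determined. The closest earlier result that we know is that of Jones and Woods \cite[Theorem C]{JW}. They show, using non-commutative filtered rings, that certain skew power series rings are simple when no positive power of the automorphism is inner.

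\section{Preliminaries}

\subsection{Abelian-by-procyclic groups}

Regard $H$ as a lattice in $V:=H\otimes_{\Zp}\Qp$. A closed subgroup $M$ of $H$ is \emph{isolated} if $h^p\in M$ implies $h\in M$. Equivalently, $M$ is the intersection of $H$ with a subspace of $V$.

\begin{lemma}\label{log}
There is $A\in\End(V)$ such that $\varphi^\alpha=\exp(\alpha A)$ on $V$ for all $\alpha\in\Zp$. For every $\alpha\neq0$:
\begin{enumerate}
\item[(i)] $\{h\in H:\varphi^\alpha(h)=h\}=H\cap\ker A=Z$;
\item[(ii)] if $M\leq H$ is closed and isolated and $\varphi^\alpha(M)=M$, then $\varphi(M)=M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be a $p$-valuation on $G$. Then $\|h\|:=p^{-\omega(h)}$ extends from $H$ to an ultrametric norm on $V$. The axioms give $\omega(\varphi(h)h^{-1})\geq\omega(X)+\omega(h)$ and $\omega(X)>\frac1{p-1}$, so the operator norm satisfies $\|\varphi-1\|<p^{-1/(p-1)}$. In this range the logarithm and exponential series converge and are mutually inverse. So $A:=\log\varphi$ satisfies $\varphi^\alpha=\exp(\alpha A)$ and $\alpha A=\log\varphi^\alpha$.

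For $\alpha\neq0$, each of $A$ and $\varphi^\alpha-1$ is thus a convergent power series in the other, without constant term. Hence they have the same kernel and the same invariant subspaces. Applying this to $\alpha$ and to $1$ gives (i) and (ii).
\end{proof}

\subsection{Completed group algebras}

If $h_1,\dots,h_d$ is a basis of $H$, then $kH=k[[h_1-1,\dots,h_d-1]]$, with the topology defined by its maximal ideal. Put $x:=X-1$. The homeomorphism $H\times\Gamma\to G$, $(h,\gamma)\mapsto h\gamma$, induces an isomorphism of topological $k$-vector spaces
\begin{equation}\label{identification}
B:=k[H\times\Gamma]^{\wedge}=kH[[x]]\;\xrightarrow{\ \sim\ }\;kG,\qquad \sum_i r_ix^i\mapsto\sum_i r_ix^i\quad(r_i\in kH).
\end{equation}
Here $B$ is the completed group algebra of the \emph{direct} product, a commutative power series ring in $d+1$ variables.

Our first quoted fact is that \emph{every one-sided ideal of $kG$, and of $kH$, is closed}. It holds because the topology comes from a Zariskian filtration; see \cite[Corollary 6.2]{nilpotent} and \cite[Ch.~II, Corollary 2.1.5]{LVO}.

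Let $U$ be an open subgroup of $H$, and let $U'$ be open in $U$. Then $kU=\bigoplus_g kU'g$, where $g$ runs over coset representatives. As in \cite{controller}, a function $\lambda:U/U'\to k$ acts on $kU$ by multiplying the summand $kU'g$ by $\lambda(g)$. We write this action as $\mu\mapsto\lambda\cdot\mu$.

\begin{lemma}\label{criterion}
Suppose that $U/U'$ is elementary abelian. Let $I$ be an ideal of $kU$ such that $\lambda\cdot I\subseteq I$ for every homomorphism $\lambda:U/U'\to\Fp$. Then $U'$ controls $I$.
\end{lemma}

\begin{proof}
The indicator function of $U'g$ is $\prod_\lambda\big(1-(\lambda-\lambda(g))^{p-1}\big)$, so it preserves $I$. Hence $I=\bigoplus_g(I\cap kU'g)=\bigoplus_g(I\cap kU')g$.
\end{proof}

\subsection{Valuations and continuous functions}

Throughout, $\cO$ denotes a complete discrete valuation ring containing $k$, with uniformiser $t$, residue field $F$ and fraction field $K$.

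\begin{lemma}\label{dvr}
Let $R$ be a power series ring over $k$ in finitely many variables, and let $\fq$ be a prime ideal of $R$. For a suitable $\cO$, there is a $k$-algebra homomorphism $R\to\cO$ with kernel $\fq$ which sends the maximal ideal into $t\cO$. In particular, it is continuous.
\end{lemma}

\begin{proof}
If $\fq$ is maximal, take $\cO=k[[t]]$. Otherwise we use our second quoted fact: \emph{a Noetherian local domain which is not a field is dominated by a discrete valuation ring of its fraction field} \cite[Tag 00PH]{Stacks}. Apply it to $R/\fq$, and complete.
\end{proof}

For a profinite group $U$, let $C(U,K)$ be the algebra of continuous functions $U\to K$, with the topology of uniform convergence. A continuous function $f:U\to\cO$ factors modulo each $t^n$ through a finite quotient of $U$. It therefore extends uniquely to a continuous $k$-linear map $kU\to\cO$, which we write as $\mu\mapsto\langle\mu,f\rangle$. By scaling we define $\langle\mu,f\rangle$ for all $f\in C(U,K)$. The pairing is $K$-linear in $f$, and
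\begin{equation}\label{bound}
f(U)\subseteq t^n\cO\quad\Longrightarrow\quad\langle\mu,f\rangle\in t^n\cO .
\end{equation}
In particular it is continuous in $f$. Since $U$ spans a dense subspace of $kU$, any identity between continuous $k$-linear functions of $\mu$ may be checked for $\mu\in U$. For example, $\langle\lambda\cdot\mu,f\rangle=\langle\mu,\lambda f\rangle$.

The next lemma is a case of the non-archimedean Stone--Weierstrass theorem of Dieudonn\'e and Kaplansky \cite{Dieudonne,Kaplansky}. In characteristic $p$ it has a quick proof.

\begin{lemma}\label{SW}
If $u:\Gamma\to\cO$ is continuous and injective, then $K[u]$ is dense in $C(\Gamma,K)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the closure of $K[u]$. Fix $\gamma\in\Gamma$, and let $e_n$ be the indicator function of the set on which $u\equiv u(\gamma)\bmod t^n$. We show by induction that $e_n\in\mathcal A$, starting from $e_0=1$.

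If $e_n\in\mathcal A$, then $w:=t^{-n}e_n(u-u(\gamma))$ lies in $\mathcal A$ and is $\cO$-valued. By compactness it takes finitely many values modulo $t$. Let $c_1,\dots,c_s\in\cO^\times$ lift the non-zero ones. The function $e:=e_n\prod_i(1-w/c_i)\in\mathcal A$ is congruent to $e_{n+1}$ modulo $t$. Hence $e^{p^m}\equiv e_{n+1}\bmod t^{p^m}$ for all $m$, and $e_{n+1}\in\mathcal A$.

As $u$ is a homeomorphism onto its compact image, each locally constant function is constant on the fibres of $u\bmod t^n$ for some $n$. So $\mathcal A$ contains the locally constant functions, and these are dense.
\end{proof}

\section{Invariant Prime Ideals}

\subsection{The commutative case}

\begin{proposition}\label{invariant}
Let $\fp$ be a faithful prime ideal of $kH$ such that $\varphi^N(\fp)=\fp$ for some integer $N\geq1$. Then $Z$ controls $\fp$.
\end{proposition}

\begin{proof}
After replacing $N$ by a multiple, we may assume that $E:=NA$ lies in $p\End(H)$. Then $E^j/j!\in\End(H)$ for all $j$, so $\sigma_m:=\varphi^{Np^m}=\exp(p^mE)$ is congruent to $1+p^mE$ modulo $p^{2m}\End(H)$. In multiplicative notation,
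\begin{equation}\label{taylor}
\sigma_m(h)\in h\,E(h)^{p^m}H^{p^{2m}}\qquad(h\in H).
\end{equation}
Choose $\chi:kH\to\cO$ with kernel $\fp$ as in Lemma \ref{dvr}. It embeds $H$ in $1+t\cO$, because $\fp$ is faithful. Thus $\psi:=\chi\circ E:H\to1+t\cO$ is a continuous homomorphism with kernel $Z$. By \eqref{taylor}, as functions on $H$,
\[
\chi\circ\sigma_m-\chi\equiv\chi\,(\psi-1)^{p^m}\pmod{t^{p^{2m}}}.
\]
For $\mu\in\fp$ we have $\langle\mu,\chi\circ\sigma_m-\chi\rangle=\chi(\sigma_m(\mu))-\chi(\mu)=0$. So \eqref{bound} gives
\begin{equation}\label{estimate}
\langle\mu,\chi\,(\psi-1)^{p^m}\rangle\in t^{p^{2m}}\cO\qquad(\mu\in\fp,\ m\geq0).
\end{equation}
The open subgroups $U_n:=\psi^{-1}(1+t^n\cO)$ form a descending chain with $U_1=H$ and $\bigcap_nU_n=Z$.

\medskip
\noindent\emph{Step 1: every $U_n$ controls $\fp$.}
By induction, it suffices to show that $U_{n+1}$ controls the ideal $\fp\cap kU_n$ of $kU_n$. Put
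\[
w:=t^{-n}(\psi-1):U_n\to\cO.
\]
Since $w(hh')=w(h)+w(h')+t^nw(h)w(h')$, the reduction of $w$ modulo $t$ identifies $U_n/U_{n+1}$ with an $\Fp$-subspace $L\subseteq F$, of finite dimension $r$ say.

The maps $z\mapsto z^{p^j}$ on $L$, for $0\leq j<r$, are linearly independent over $F$, because a non-zero polynomial of degree less than $p^r$ cannot vanish on $L$. So they form a basis of $\Hom_{\Fp}(L,F)$. Given a homomorphism $\lambda:U_n/U_{n+1}\to\Fp$, we can therefore find $a_j\in\cO$ with $\lambda\equiv\sum_ja_jw^{p^j}\bmod t$. Raising this to the power $p^m$ gives
\[
\lambda\equiv\sum_{j=0}^{r-1}a_j^{p^m}w^{p^{m+j}}\pmod{t^{p^m}}.
\]
Now let $\mu\in\fp\cap kU_n$. Whenever $p^m>n$, \eqref{estimate} shows that
\[
\langle\mu,\chi w^{p^m}\rangle\in t^{p^{2m}-np^m}\cO\subseteq t^{p^m}\cO.
\]
Combining the last two displays, $\chi(\lambda\cdot\mu)=\langle\mu,\chi\lambda\rangle$ lies in $t^{p^m}\cO$ for all large $m$, so it is zero. Thus $\lambda\cdot\mu\in\fp\cap kU_n$, and Lemma \ref{criterion} completes the step.

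\medskip
\noindent\emph{Step 2: $Z$ controls $\fp$.}
As $Z$ is isolated, we can write $H=Z\times H'$ and $kH=kZ[[b_1,\dots,b_s]]$, where $b_i=h_i-1$ for a basis $h_1,\dots,h_s$ of $H'$. Let $q$ be a power of $p$. By compactness the open subgroup $U:=Z\times(H')^q$ contains some $U_n$, so it controls $\fp$. The ring $kH$ is free over $kU=kZ[[b_1^q,\dots,b_s^q]]$ on the monomials $b^\nu$ with all $\nu_i<q$. Hence $\fp=\bigoplus_\nu(\fp\cap kU)b^\nu$, summed over these $\nu$.

Let $\mu=\sum_{\nu\in\mathbb N^s}\mu_\nu b^\nu\in\fp$, with $\mu_\nu\in kZ$. For fixed $\nu$ and all large $q$, we have just shown that
\[
\sum_{\beta\in\mathbb N^s}\mu_{\nu+q\beta}\,b^{q\beta}\in\fp.
\]
These elements tend to $\mu_\nu$ as $q\to\infty$. Since ideals are closed, it follows that $\mu_\nu\in\fp$ for all $\nu$, and then that $\mu\in(\fp\cap kZ)kH$.
\end{proof}

\subsection{Restriction to $H$}

The passage from $P$ to an orbit of primes of $kH$ is a standard argument in the theory of group rings; compare \cite{Roseblade} and \cite[Section 5]{nilpotent}.

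\begin{proof}[Proof of Theorem \ref{restriction}]
Put $I:=P\cap kH$. Then $\varphi(I)=I$, so $\varphi$ permutes the finitely many minimal primes over $I$. Let $J_1,\dots,J_s$ be the intersections of these primes over the various orbits. Since $kH$ is Noetherian, $(J_1\cdots J_s)^e\subseteq I$ for some $e$.

Each $J_ikG$ is a closed right ideal which is stable under left multiplication by $H$ and by $X$, so it is two-sided. Therefore
\[
\big((J_1kG)\cdots(J_skG)\big)^e=(J_1\cdots J_s)^ekG\subseteq P.
\]
As $P$ is prime, some $J_i$ lies in $P$, and so equals $I$. In other words $I=\bigcap_j\varphi^j(\fp)$, for a prime $\fp$ of $kH$ with $\varphi^N(\fp)=\fp$ for some $N\geq1$.

Consider the closed subgroup $M:=\{h\in H:h-1\in\fp\}$. It is isolated, since $h^p-1=(h-1)^p$ and $\fp$ is prime. Also $\varphi^N(M)=M$, so $\varphi(M)=M$ by Lemma \ref{log}(ii). Hence for $h\in M$, the element $h-1$ lies in every $\varphi^j(\fp)$, and so in $P$. This forces $h=1$, and $\fp$ is faithful.

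Proposition \ref{invariant} now gives $\fp=(\fp\cap kZ)kH$. This ideal is fixed by $\varphi$, so $I=\fp$.
\end{proof}

\section{Control by the Abelian Normal Subgroup}

\begin{proof}[Proof of Theorem \ref{extension}]
Put $\fp:=P\cap kH$, and identify $kG$ with the commutative ring $B$ as a vector space, using \eqref{identification}. Multiplication by $(h,\gamma)$ in $B$ is then the map $\mu\mapsto h\mu\gamma$ of $kG$. Since $P$ is closed and two-sided, \emph{$P$ is an ideal of $B$}.

This ideal is disjoint from the multiplicative set $kH\setminus\fp$. So there is a prime $\fq\supseteq P$ of $B$ with $\fq\cap kH=\fp$. Choose $\theta:B\to\cO$ with kernel $\fq$ as in Lemma \ref{dvr}, and put
\[
\chi:=\theta|_{kH},\qquad \eta:=\theta|_\Gamma:\Gamma\to\cO^\times.
\]
Then $\ker\chi=\fp$, so $\chi$ is injective on $H$.

For $f\in C(\Gamma,K)$, define $\widetilde f\in C(G,K)$ by $\widetilde f(h\gamma):=\chi(h)f(\gamma)$. Consider the closed $K$-subspace
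\[
W:=\{f\in C(\Gamma,K):\langle\mu,\widetilde f\,\rangle=0\text{ for all }\mu\in P\}.
\]
It contains $\eta$, because $\langle\mu,\widetilde\eta\rangle=\theta(\mu)$ for all $\mu\in kG$.

Since $G$ is non-abelian, we may choose $a\in H\setminus Z$. Define
\[
u:\Gamma\to\cO,\qquad u(\gamma):=\chi(\gamma a\gamma^{-1}).
\]
This function is continuous, and it is injective by Lemma \ref{log}(i) and the injectivity of $\chi$ on $H$. From $h\gamma a=h(\gamma a\gamma^{-1})\gamma$ we get $\widetilde f(ga)=\widetilde{uf}(g)$ for all $g\in G$. Hence
\[
\langle\mu,\widetilde{uf}\rangle=\langle\mu a,\widetilde f\,\rangle\qquad(\mu\in kG).
\]
As $Pa\subseteq P$, it follows that $uW\subseteq W$, and so $K[u]\,\eta\subseteq W$. But $\eta$ is a unit of $C(\Gamma,K)$, and $K[u]$ is dense by Lemma \ref{SW}. Therefore $W=C(\Gamma,K)$.

In particular, $W$ contains the locally constant functions $f_i(X^\alpha):=\binom{\alpha}{i}\bmod p$. For $\mu=\sum_jr_jx^j\in kG$ with $r_j\in kH$ we have
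\[
\langle\mu,\widetilde{f_i}\rangle=\chi(r_i),
\]
as one checks on group elements using $hX^\alpha=\sum_j\binom{\alpha}{j}hx^j$. So if $\mu\in P$, then every $r_i$ lies in $\ker\chi=\fp$, and $\mu$ lies in the closed right ideal $\fp kG$. Thus $P=\fp kG$.
\end{proof}

\end{document}
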